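\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\rm GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\supp}{{\rm supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\title[Minimum Weight of Codes from APN and Planar Functions]
{The Minimum Weight of Cyclic Codes from APN and Planar Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding attached a cyclic code to every function on a finite field and asked for the minimum
weights of the codes obtained from almost perfect nonlinear and planar monomials. For
several of these families in odd characteristic, no lower bound tending to infinity was
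recorded. In this paper, a new lower bound for cyclic codes is derived from Pl\"unnecke's
inequality. It shows that a cyclic code has minimum weight at least $\exp(ch/\log h)$ if its
defining set contains all $h$-digit integers with digits $0$ and $1$ in a fixed base coprime to
the length. For every family of unbounded algebraic degree $\omega$ in Ding's open problems,
the minimum weight $d$ is shown to satisfy $c\,\omega/\log\omega\le\log d\le c'\omega$. In the
binary cases $d$ is determined up to a constant factor. No planar or almost bent function
gives a minimum weight above a constant times the square root of the length.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $n$ be coprime to $q$. A cyclic code of length $n$ over
$\gf(q)$ is an ideal of $\gf(q)[x]/(x^n-1)$. Its dimension can be read off from the zeros of
its generator polynomial. Its minimum weight $d$ is much harder to find. The usual tools are
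the BCH bound and its extensions \cite{LW}, which work best when the exponents of the zeros
contain long arithmetic progressions.

Ding \cite{Ding} associated with a function $f$ on $\gf(q^m)$ the sequence
$s_i=\tr(f(\alpha^i+1))$, where $\alpha$ is a primitive element, and studied the cyclic code
$\C_s$ generated by the minimal polynomial of this sequence. Almost perfect nonlinear (APN)
and planar functions gave many optimal codes of small length. Most of the open problems of
\cite{Ding} ask for the dimension and the minimum weight of $\C_s$ along an infinite family
of monomials.

Many of the dimensions have since been computed \cite{DZ,TQX,RK,MSZ,BS}, and these papers
also contain BCH-type bounds for binary families. Much less is known about the minimum weight
in odd characteristic; see the table of known results in \cite{BS}. For $h=(m+1)/2$, the
lower bounds listed there are at most $8$ for the Coulter--Matthews exponent $(3^h+1)/2$ and
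at most $4$ for the exponent $(3^h-1)/2$. None is listed for $(3^m-3)/2$. The difficulty is
that the zeros of these codes are indexed by integers in which one digit is almost absent.

In this paper, we prove a lower bound for arbitrary cyclic codes that applies to such sets of
zeros (Theorem~\ref{thm-main} and Corollary~\ref{cor-digits}). This bound is our main
contribution. Together with more elementary arguments it gives the following result, in which
the alphabet is the prime field $\gf(p)$ and $m\ge7$.

\begin{theorem}\label{thm-summary}
Let $x^e$ be any of the monomials of Sections~\ref{sec-binary} and~\ref{sec-nonbinary}, and
let $\omega$ be its algebraic degree. There are constants $c,c'>0$, depending only on $p$,
such that the minimum weight $d$ of $\C_s$ satisfies
$$
c\,\frac{\omega}{\log\omega}\le\log d\le c'\omega .
$$
\end{theorem}

These monomials include the Coulter--Matthews functions and every family of unbounded degree
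in the open problems of \cite{Ding}. Theorem~\ref{thm-summary} is a summary of the explicit
bounds in Theorems~\ref{thm-KD}, \ref{thm-Niho}, \ref{thm-CM}, \ref{thm-ternary}
and~\ref{thm-inverse}. We have not been able to remove the factor $\log\omega$ in all cases,
so the request in \cite{Ding} for tight lower bounds is not fully met.

Three known ideas enter the proof of the main bound. The first is Petridis's proof of
Pl\"unnecke's inequality \cite{Pet}, whose versions for subspaces of an algebra are due to
Lecouvey and to Beck and Lecouvey \cite{Lec,BL}. The second is the iteration by which Alon,
Linial and Meshulam \cite{ALM} built additive bases from linear bases. The third is the
orthogonality argument of van Lint and Wilson \cite{LW}.

\section{Preliminaries}

This section fixes the notation and describes the zeros of the codes $\C_s$.

\subsection{Notation}

Except in Section~\ref{sec-lower}, the following conventions are in force.
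\begin{itemize}
\item $q=p$ is a prime, $m\ge7$, $r=p^m$ and $n=r-1$.
\item $\alpha$ generates $\gf(r)^*$, and $\tr$ is the trace from $\gf(r)$ to $\gf(p)$.
\item An integer $0\le j<n$ is written with $m$ digits in base $p$. The positions
$0,\dots,m-1$ are read cyclically, and $\wt(j)$ is the sum of the digits.
\item $\langle j\rangle$ is the least nonnegative residue of $j$ modulo $n$. Thus
$\langle jp^u\rangle$ is obtained by shifting the digits of $j$ through $u$ places.
\item $j\preceq e$ means that no digit of $j$ exceeds the corresponding digit of $e$.
\end{itemize}

\subsection{Defining sets and progressions}

Fix a primitive $n$th root of unity $\beta$, and regard a word $(c_i)$ as the function
$\beta^i\mapsto c_i$. A cyclic code with \emph{defining set} $T\subseteq\Z_n$ consists of the
words with
\begin{equation}\label{eqn-checks}
\sum_x c(x)x^j=0\quad\mbox{for all } j\in T .
\end{equation}
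A \emph{progression of length $w$} is a set $\{b+ui:0\le i<w\}\subseteq\Z_n$ with
$\gcd(u,n)=1$. By the Vandermonde determinant, the monomials with exponents in such a set span
all functions on any set of at most $w$ of the $n$th roots of unity. In particular $d>w$ if
$T$ contains a progression of length $w$. This is the BCH bound.

\subsection{Highly nonlinear functions and their degrees}

A function $f$ on $\gf(r)$ is \emph{planar} if $f(x+a)-f(x)=b$ has at most one solution
whenever $a\ne0$, and \emph{APN} if the largest number of solutions is two. For $p=2$ and odd
$m$, it is \emph{almost bent} if $\sum_x(-1)^{\tr(af(x)+bx)}\in\{0,\pm2^{(m+1)/2}\}$ for all
$a\ne0$ and all $b$.

The \emph{algebraic degree} $\omega$ of $f$ is the largest base-$p$ digit sum of an exponent
occurring in the polynomial of degree less than $r$ that represents $f$. Almost bent functions
have $\omega\le(m+1)/2$ \cite{CCZ}. A $p$-ary bent function in $m$ variables has degree at most
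$(p-1)m/2+1$ \cite{Hou}. The same bound therefore holds for planar functions, whose nonzero
components are bent.

\subsection{The zeros of the codes defined by functions}

Put $s_i=\tr(f(\alpha^i+1))$ and $S(x)=\sum_{i=0}^{n-1}s_ix^i$. The code $\C_s$ has generator
polynomial $(x^n-1)/\gcd(S(x),x^n-1)$. We denote by $T$ its defining set with respect to
$\beta=\alpha^{-1}$.

\begin{lemma}\label{lem-zeros}
Write $\tr(f(x+1))=\sum_{j=0}^{n-1}a_jx^j$ on $\gf(r)^*$. Then $T=\{j:a_j\ne0\}$. If
$f(x)=x^e$ with $0<e<n$, then
$$
a_j=\sum_{u=0}^{m-1}\binom{e}{\langle jp^u\rangle}\bmod p\qquad(0<j<n).
$$
\end{lemma}

\begin{proof}
We have $S(\alpha^{-j})=na_j$, which gives the first assertion. For the second, expand
$\tr((x+1)^e)=\sum_u\sum_{i\le e}\binom ei x^{ip^u}$ and collect terms.
\end{proof}

Call $j>0$ \emph{rigid} for $e$ if $j\preceq e$ and $\langle jp^u\rangle\not\preceq e$ for
$1\le u\le m-1$. By Lucas's theorem the sum for $a_j$ then has exactly one nonzero term. Hence
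\emph{every rigid integer belongs to $T$}.

\begin{lemma}\label{lem-runs}
Let $1\le\lambda\le p-1$, and call a digit small if it is less than $\lambda$. Let $z$ be the
greatest length of a run of small digits in $e$, where $1\le z<m$, and let $P$ be the set of
starting positions of the runs of this length. Assume that $P+u\ne P$ in $\Z_m$ for all
$u\ne0$. Assume also that the digits of $e$ in positions $i,\dots,i+h-1$ are not small, where
$2\le h\le z+1$. Then every $j\preceq e$ that agrees with $e$ outside the positions
$i+1,\dots,i+h-2$ is rigid.
\end{lemma}

\begin{proof}
The maximal runs of small digits in $j$ are those of $e$, together with possibly some of length
at most $h-2<z$. So $z$ consecutive small digits of $\langle jp^u\rangle$ start exactly at the
positions in $P+u$. If $\langle jp^u\rangle\preceq e$, then $P\subseteq P+u$, and so $u=0$.
\end{proof}

\section{A lower bound on the minimum weight of cyclic codes}\label{sec-lower}

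In this section $q$ is any prime power, $n$ is any integer coprime to $q$, and $K$ is the
splitting field of $x^n-1$ over $\gf(q)$. We first prove two lemmas on products of subspaces.

Let $S$ be a nonempty finite set and let $K^S$ be the algebra of functions from $S$ to $K$.
Its units are the functions without zeros. For subspaces $X$ and $Y$, let $XY$ be the span of
the products $xy$ with $x\in X$ and $y\in Y$. Let $\supp(X)$ be the set of points at which some
element of $X$ is nonzero. For $X\ne0$ define
$$
\rho(X)=\max\left\{\frac{\dim Y}{|\supp(Y)|}: Y \mbox{ is a nonzero subspace of } X\right\}.
$$
The first lemma is the linear form of Petridis's lemma \cite{Pet,Lec,BL}. We include the proof.

\begin{lemma}\label{lem-Pet}
Let $V\subseteq K^S$ be a nonzero subspace spanned by units. Let $Z\ne0$ be a subspace, put
$\kappa=\dim(ZV)/\dim Z$, and assume that $\dim(Z'V)\ge\kappa\dim Z'$ for all subspaces $Z'$
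of $Z$. Then $\dim(ZV^k)\le\kappa^k\dim Z$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We show by induction on $\ell$ that
\begin{equation}\label{eqn-Pet}
\dim(ZVW)\le\kappa\dim(ZW)
\end{equation}
whenever $W$ is spanned by units $g_1,\dots,g_\ell$. This is trivial for $\ell=0$. Let $W'$ be
the span of $g_1,\dots,g_{\ell-1}$, and let $Z'=\{z\in Z:g_\ell z\in ZW'\}$. As $g_\ell$ is a
unit,
$$
\dim(ZW)=\dim(ZW')+\dim Z-\dim Z'.
$$
Now $ZVW=ZVW'+g_\ell ZV$, and both summands contain $g_\ell Z'V$. Therefore
\begin{align*}
\dim(ZVW)&\le\dim(ZVW')+\dim(ZV)-\dim(Z'V)\\
&\le\kappa\dim(ZW')+\kappa\dim Z-\kappa\dim Z'.
\end{align*}
This proves (\ref{eqn-Pet}). The lemma follows on taking $W=V,V^2,\dots,V^{k-1}$.
\end{proof}

\begin{lemma}\label{lem-density}
Let $k\ge2$, and let $V_1,\dots,V_t$ be subspaces of $K^S$ that are spanned by units and
satisfy $V_i^k=K^S$. Then
$$
\rho(V_1\cdots V_t)\ge|S|^{-(1-1/k)^t}.
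$$
\end{lemma}

\begin{proof}
The space of constant functions has $\rho=1/|S|$. It is thus enough to prove that
$\rho(XV)\ge\rho(X)^{1-1/k}$ for every $X\ne0$ and every $V$ among the $V_i$.

Let $Y\subseteq X$ attain $\rho(X)$. Among the nonzero subspaces of $Y$ choose $Z$ with
$\kappa=\dim(ZV)/\dim Z$ minimal. Since $V^k=K^S$, the space $ZV^k$ consists of all functions
that vanish outside $\supp(Z)$. Lemma~\ref{lem-Pet} gives
$$
\kappa^k\ge\frac{|\supp(Z)|}{\dim Z}\ge\frac1{\rho(X)} .
$$
By the choice of $Z$ we have $\dim(YV)\ge\kappa\dim Y$, while $\supp(YV)=\supp(Y)$. Hence
$\rho(XV)\ge\kappa\rho(X)\ge\rho(X)^{1-1/k}$.
\end{proof}

For $A\subseteq\Z_n$, let $kA$ be the set of sums of $k$ elements of $A$, repetitions being
allowed. We use the same notation for sets of integers. We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $k\ge2$, $t\ge1$ and $w\ge1$ be integers with
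\begin{equation}\label{eqn-cond}
(1-1/k)^t\log_2w<1 .
\end{equation}
Let $A_1,\dots,A_{2t}$ be subsets of $\Z_n$ such that every $kA_i$ contains a progression of
length $w$. If the defining set of a cyclic code of length $n$ contains $b+A_1+\cdots+A_{2t}$
for some $b$, then every nonzero codeword has weight greater than $w$.
\end{theorem}

\begin{proof}
Suppose that $c$ is a codeword whose support $S$ has $1\le|S|\le w$. Let $V_i\subseteq K^S$ be
spanned by the functions $x^j$ with $j\in A_i$. These functions are units, and $V_i^k=K^S$
because $kA_i$ contains a progression of length $w$. Put
$$
X_1=V_1\cdots V_t,\qquad X_2=V_{t+1}\cdots V_{2t}.
$$
By (\ref{eqn-checks}),
\begin{equation}\label{eqn-orth}
\sum_{x\in S}c(x)x^b\,y(x)z(x)=0\quad\mbox{for all } y\in X_1,\ z\in X_2 .
\end{equation}

Lemma~\ref{lem-density} and (\ref{eqn-cond}) give $\rho:=\rho(X_1)>1/2$. Choose
$Y\subseteq X_1$ attaining $\rho$, and put $S_1=\supp(Y)$. The restrictions of
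$V_{t+1},\dots,V_{2t}$ to $S_1$ satisfy the hypotheses of Lemma~\ref{lem-density} in
$K^{S_1}$. Hence the restriction of $X_2$ to $S_1$ has a nonzero subspace $Z$, with support
$S_2\subseteq S_1$, such that $\dim Z>|S_2|/2$.

We claim that the restriction of $Y$ to $S_2$ also has dimension greater than $|S_2|/2$. The
kernel of this restriction is a subspace of $X_1$ supported in $S_1\setminus S_2$. By the
definition of $\rho$, its dimension is at most $\rho(|S_1|-|S_2|)$. Since $\dim Y=\rho|S_1|$,
the image has dimension at least $\rho|S_2|$. This proves the claim.

Let $y\in Y$, and let $z\in X_2$ restrict to an element of $Z$. Then $yz$ vanishes outside
$S_2$. So by (\ref{eqn-orth}) the restrictions of $Y$ and $Z$ to $S_2$ are orthogonal under
the bilinear form $\sum_{x\in S_2}c(x)x^by(x)z(x)$. This form is nondegenerate, as $c$ has no
zero on $S_2$. The two dimensions therefore add up to at most $|S_2|$, which is a contradiction.
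\end{proof}

For integers $h\ge1$, $Q\ge3$ and $k\ge2$ define
$$
\Delta(h,Q,k)=\left\lfloor\frac{h}{2\lceil k\ln(h\log_2Q)\rceil}\right\rfloor .
$$
For fixed $Q$ and $k$, this is asymptotic to $h/(2k\ln h)$.

\begin{corollary}\label{cor-digits}
Let $Q\ge3$ and $u$ be coprime to $n$. Let $E$ be a set of integers such that $kE$ contains $Q$
consecutive integers, where $k\ge2$. If the defining set of a cyclic code of length $n$ contains
$$
\Big\{b+u\sum_{i=0}^{h-1}\varepsilon_iQ^i:\varepsilon_i\in E\Big\},
$$
then every nonzero codeword has weight greater than $Q^{\Delta(h,Q,k)}$.
\end{corollary}

\begin{proof}
Put $t=\lceil k\ln(h\log_2Q)\rceil$, $D=\Delta(h,Q,k)$ and $w=Q^D$. Then $2tD\le h$ and
$$
(1-1/k)^t\log_2w\le\exp(-t/k)\,D\log_2Q\le D/h<1 .
$$
For $1\le\ell\le2t$ let
$$
A_\ell=\Big\{uQ^{(\ell-1)D}\sum_{i=0}^{D-1}\varepsilon_iQ^i:\varepsilon_i\in E\Big\}.
$$
The set $kA_\ell$ contains a progression of length $w$ with difference $uQ^{(\ell-1)D}$. Fix
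the remaining $h-2tD$ digits arbitrarily in $E$, add their contribution to $b$, and apply
Theorem~\ref{thm-main}.
\end{proof}

\section{An upper bound on the minimum weight of the codes $\C_s$}\label{sec-upper}

The code $\C_s$ contains the indicator functions of suitable affine subspaces, for the same
reason as a generalized Reed--Muller code does.

\begin{theorem}\label{thm-upper}
If $f$ has algebraic degree $\omega\le m(p-1)-2$, then $\C_s$ is nonzero and
$$
d\le p^{\lfloor\omega/(p-1)\rfloor+1}.
$$
\end{theorem}

\begin{proof}
By Lucas's theorem, every exponent occurring in $\tr(f(x+1))$ has digit sum at most $\omega$.
So $\wt(j)\le\omega$ for all $j\in T$. In particular $n-1\notin T$, and the code is nonzero.
Put $D=\lfloor\omega/(p-1)\rfloor+1$. There is nothing more to prove if $D\ge m$. Otherwise,
choose an affine $\gf(p)$-subspace $U$ of $\gf(r)$ of dimension $D$ with $0\notin U$. For
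$j\in T$, the function $x^j$ is a product of $\wt(j)$ maps that are linear over $\gf(p)$. On
$U$ it is therefore a polynomial of degree less than $D(p-1)$ in $D$ coordinates, and its sum
over $U$ is zero. Thus the indicator function of $U$ is a codeword.
\end{proof}

The degree bounds quoted in Section 2.3 now give the following.

\begin{corollary}\label{cor-sqrt}
If $f$ is planar or almost bent, then $d\le p^{(m+3)/2}$.
\end{corollary}

\section{Binary cyclic codes from APN functions}\label{sec-binary}

In this section $p=2$. Here the BCH bound suffices, because it matches Theorem~\ref{thm-upper}
up to a constant factor. Lower bounds of this kind appear in \cite{Ding,DZ,TQX,MSZ}, in some
ranges with better constants. We give short proofs that cover all the parameters.

\subsection{Binary cyclic codes from the Kasami and Dobbertin functions}

\begin{theorem}\label{thm-KD}
If $e=2^{2h}-2^h+1$ with $2\le h\le(m-1)/2$, then $2^{h-2}<d\le2^{h+2}$. If $m=5h$ and
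$e=2^{4h}+2^{3h}+2^{2h}+2^h-1$, then $2^{h-2}<d\le2^{h+4}$.
\end{theorem}

\begin{proof}
The degrees are $h+1$ and $h+3$, so the upper bounds follow from Theorem~\ref{thm-upper}. Each
exponent has a run of $h$ ones, to which we apply Lemma~\ref{lem-runs} with $\lambda=1$.

The Kasami exponent has runs of zeros of lengths $h-1$ and $m-2h$, starting at positions $1$
and $2h$. Thus $z\ge h-1$, and $P$ is a single position unless $m=3h-1$. In that case a shift
exchanging $1$ and $2h$ would require $3h-1$ to divide $4h-2$, which is impossible for
$h\ge2$. The Dobbertin exponent has one run of $h$ zeros and three runs of $h-1$ zeros, so
$z=h$ and $|P|=1$.

In both cases the $h-2$ inner digits of the run of ones may be chosen freely. Hence $T$
contains a progression of length $2^{h-2}$.
\end{proof}

\subsection{Binary cyclic codes from the second Niho function}

\begin{theorem}\label{thm-Niho}
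If $m\equiv3\pmod4$ and $e=2^{(m-1)/2}+2^{(3m-1)/4}-1$, then
$$
2^{(m-7)/2}<d\le2^{(m+3)/2}.
$$
\end{theorem}

\begin{proof}
Put $t=(m-1)/2$ and $z=(t+1)/2\ge2$. The ones of $e$ are in positions $0,\dots,t-1$ and $t+z$.
So $\omega=t+1$, which gives the upper bound.

Let $j\preceq e$ have ones in positions $0$, $t-2$, $t-1$ and $t+z$. If a shift of $j$ is
$\preceq e$, then $j$ has a window of $t+1$ positions made up of $z$ zeros, one arbitrary digit
and $z-1$ zeros. Every window of this length meets one of the four prescribed ones, which must
then be the arbitrary digit. Position $0$ is preceded by only $z-1$ zeros, position $t-2$ is
followed by a one, and position $t-1$ is preceded by a one. So the arbitrary digit is in
position $t+z$, and the shift is trivial. Thus $j$ is rigid. These integers $j$ form a
progression of length $2^{t-3}$.
\end{proof}

\begin{remark}
The Niho functions are almost bent \cite{HX}. For $p=2$ the order of magnitude in
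Corollary~\ref{cor-sqrt} is therefore attained.
\end{remark}

\section{Nonbinary cyclic codes from APN and planar functions}\label{sec-nonbinary}

In this section $p$ is odd.

\subsection{Cyclic codes from $f(x)=x^{(p^h+1)/2}$}

This family contains the Coulter--Matthews planar functions for $p=3$ and the APN functions
$x^{(5^h+1)/2}$ for $p=5$.

\begin{theorem}\label{thm-CM}
If $e=(p^h+1)/2$ with $2\le h\le m$, then
$$
p^{\Delta(h-1,p,2)}<d\le p^{(h+3)/2}.
$$
\end{theorem}

\begin{proof}
The digit of $e$ in position $0$ is $(p+1)/2$. The digits in positions $1,\dots,h-1$ equal
$(p-1)/2$, and the others are zero. So $\omega=h(p-1)/2+1$, and Theorem~\ref{thm-upper} gives
the upper bound. Let $E=\{0,\dots,(p-1)/2\}$ and
$$
j=\frac{p+1}2+p\sum_{i=0}^{h-2}\varepsilon_ip^i,\qquad\varepsilon_i\in E.
$$
Then $j$ is rigid, since position $0$ is the only position in which $e$ has a digit as large as
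$(p+1)/2$. As $2E=\{0,\dots,p-1\}$, Corollary~\ref{cor-digits} applies with $Q=p$ and $k=2$.
\end{proof}

\begin{example}
Let $p=3$. For a given $h$ it is better to use Theorem~\ref{thm-main} directly, with $k=2$ and
$2t$ blocks of $D$ digits. Condition (\ref{eqn-cond}) then reads $D\log_23<2^t$. The pair
$(D,t)=(5,3)$ gives $d>243$ for $h\ge31$, and the pair $(10,4)$ gives $d>59049$ for $h\ge81$.
\end{example}

\subsection{Cyclic codes from the ternary APN monomials}

\begin{theorem}\label{thm-ternary}
Let $p=3$ and $t=(m+1)/2$. For each exponent below, $3^L<d\le3^U$.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 & e & m\bmod4 & L & U\\ \hline
{\rm(a)} & \frac{3^m-3}{2} & \mbox{any} & \Delta(\lfloor\frac{m-1}4\rfloor,81,59) & \frac{m+1}2\\
{\rm(b)} & \frac{3^t-1}{2} & 3 & \Delta(t-2,3,2) & \frac{m+5}4\\
{\rm(c)} & \frac{3^t-1}{2}+\frac{3^m-1}2 & 1 & t-2 & \frac{3m+5}4\\
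{\rm(d)} & \frac{3^{m+1}-1}{8} & 3 & \Delta(t-2,9,8) & \frac{m+5}4\\
{\rm(e)} & \frac{3^{m+1}-1}{8}+\frac{3^m-1}2 & 1 & \Delta(t-2,9,8) & \frac{3m+5}4\\
{\rm(f)} & (3^{t/2}-1)(3^t+1) & 3 & \frac{m-7}4 & \frac{m+3}2
\end{array}
$$
\end{theorem}

\begin{proof}
The degree is $m-1$ in (a), $t$ in (b) and (d), $t+m$ in (c) and (e), and $m+1$ in (f).
Theorem~\ref{thm-upper} gives the values of $U$. We turn to the lower bounds.

(a) The digit of $e$ in position $0$ is zero, and all the other digits are $1$. If $j>0$ has
only the digits $0$ and $1$, then by Lemma~\ref{lem-zeros} the coefficient $a_j$ is the number
of zero digits of $j$, modulo $3$. Put $h=\lfloor(m-1)/4\rfloor$. Fill the lowest $4h$ positions
with four-digit blocks from $E=\{1,3,40\}$, that is, with $0001$, $0010$ or $1111$. Fill the
remaining positions with one zero and otherwise with ones, in a fixed way. Each block has three
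zeros or none, so $a_j=1$. Every integer from $38$ to $118$ is a sum of $59$ elements of
$\{0,2,39\}$. Hence $59E$ contains $81$ consecutive integers, and Corollary~\ref{cor-digits}
applies.

(b) The exponent consists of $t$ ones followed by $t-1$ zeros. By Lemma~\ref{lem-runs} with
$\lambda=1$, the digits in positions $1,\dots,t-2$ may be chosen freely in $\{0,1\}$. Apply
Corollary~\ref{cor-digits} with $Q=3$ and $k=2$.

(c) The exponent consists of $t$ twos followed by $t-1$ ones. Lemma~\ref{lem-runs} with
$\lambda=2$ gives a progression of length $3^{t-2}$ in $T$.

(d), (e) Put $\lambda=1$ in (d) and $\lambda=2$ in (e). The digits of $e$ equal $\lambda$ in
positions $0,2,\dots,m-1$ and $\lambda-1$ elsewhere. The only adjacent positions that both carry
the digit $\lambda$ are $m-1$ and $0$. Hence
$$
j=\lambda(1+3^{m-1})+9\sum_{i=0}^{t-3}\varepsilon_i9^i
$$
is rigid for all $\varepsilon_i\in\{0,1\}$. Apply Corollary~\ref{cor-digits} with $Q=9$ and
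$k=8$.

(f) Put $h=t/2$. The exponent consists of $h$ twos, $h$ zeros, $h$ twos and $h-1$ zeros.
Lemma~\ref{lem-runs} with $\lambda=1$ gives a progression of length $3^{h-2}$ in $T$.
\end{proof}

\subsection{Cyclic codes from the inverse function}

This code has dimension $p^{m-1}-1$ \cite{TQX}. For completeness we bound its minimum weight.
The argument uses multiples of $p^k-1$, a device that Tang and Ding \cite{TD} applied to binary
codes.

\begin{theorem}\label{thm-inverse}
If $e=p^m-2$, then $p^{(m-2)/4}<d<p^m$.
\end{theorem}

\begin{proof}
Since $(1+x)^e\equiv(1+x)^{-2}\pmod{x^r}$, we have $\binom ej\equiv(-1)^j(j+1)\pmod p$. Shifting
the digits of $j$ preserves its parity, so Lemma~\ref{lem-zeros} gives
$a_j=(-1)^j(\wt(j)+m)$ for $0<j<n$.

Choose $k$ coprime to $m$ with $(m-2)/4\le k\le(m-2)/2$. For odd $m$ a power of $2$ will do,
and for even $m$ one of $m/2-1$ and $m/2-2$ will do. For $1\le a\le p^k$, the integer
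$a(p^k-1)$ is less than $p^{2k}$ and has digit sum $k(p-1)$. For $0\le i\le p-2$, choose
$b_i\in\{ip^{2k},(i+p(p-1))p^{2k}\}$ with $\wt(b_i)+k(p-1)+m\not\equiv0\pmod p$. Then
$b_i+a(p^k-1)\in T$ for all these $a$ and $i$.

Let $c$ be a codeword of weight at most $p^k$. The fibres of $x\mapsto x^{p^k-1}$ are the cosets
of $\gf(p)^*$. By (\ref{eqn-checks}) and the Vandermonde determinant, $\sum c(x)x^{b_i}$
vanishes over each coset. As $b_i\equiv i\pmod{p-1}$, this forces $c=0$ on each coset. Hence
$d>p^k$. The upper bound is trivial.
\end{proof}

\subsection{Open problems regarding the nonbinary codes}

The logarithm in $\Delta$ has the same source as the one in the bound of \cite{ALM} for
additive bases of $\gf(p)^n$. In that problem it was recently removed \cite{ABC}. We do not know
how to remove it here.

\begin{open}
For fixed $Q$ and $k$, does Corollary~\ref{cor-digits} hold with a lower bound that is
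exponential in $h$?
\end{open}

\begin{open}
Determine the growth of $\log d$ for the Coulter--Matthews codes. Is the upper bound of
Theorem~\ref{thm-CM} of the right order?
\end{open}

\section{Concluding remarks and summary}

We proved a lower bound for cyclic codes in which the progression of the BCH bound is replaced
by a sum of sets, each of which generates a long progression in a bounded number of additions.
For the Coulter--Matthews codes and several codes from APN monomials in odd characteristic, it
raises the known lower bounds from constants to quantities that are almost exponential in the
algebraic degree. For the Kasami, second Niho and Dobbertin codes, the minimum weight is within
a constant factor of $2^\omega$.

These results do not decide whether cyclic codes are asymptotically good. They do show, by
Corollary~\ref{cor-sqrt}, that the sequence construction over a fixed prime field cannot
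produce a good family from planar or almost bent functions.

\end{document}
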